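\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}

\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}

\newcommand{\sA}{\mathcal A}
\newcommand{\sB}{\mathcal B}
\newcommand{\sD}{\mathcal D}
\newcommand{\sG}{\mathcal G}
\newcommand{\sH}{\mathcal H}
\newcommand{\sK}{\mathcal K}
\newcommand{\sP}{\mathcal P}
\newcommand{\sT}{\mathcal T}

\newcommand{\fF}{\mathsf F}
\newcommand{\fA}{\mathsf A}

\begin{document}

\title[Prime AF Subgroupoids]{Prime AF Subgroupoids and Locally Finite
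Maximal Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every minimal, purely infinite, effective \'etale
groupoid over the Cantor set has an open, minimal AF subgroupoid which
is prime: no open subgroupoid lies strictly between the two. Matui
asked whether this can happen for a shift of finite type. We determine
exactly which AF groupoids occur, in terms of their dimension groups.
It follows that the alternating full group of the ambient groupoid has
continuum many non-isomorphic locally finite maximal subgroups. For
Thompson's group $V$ and the Brin-Thompson groups $nV$ we classify the
locally finite maximal subgroups up to isomorphism: they are the full
groups of the infinite simple Bratteli diagrams. We also obtain simple
AF subalgebras of Cuntz-Krieger algebras which are maximal among the
gauge invariant closed subalgebras.
\end{abstract}

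\maketitle

\section{Introduction} \label{s:intro}

An open subgroupoid of an \'etale groupoid determines both a subgroup
of the topological full group and a subalgebra of the groupoid
C*-algebra. Questions about maximal subgroups and maximal subalgebras
therefore lead to the \emph{prime} subgroupoids: the proper open
subgroupoids which contain all the units and which are contained in no
other proper open subgroupoid. One expects a prime subgroupoid to
resemble the groupoid in which it sits. In this paper we show that it
need not. Every minimal, purely infinite groupoid of germs has prime
subgroupoids which are AF, and we identify all the minimal AF groupoids
which arise in this way.

Belk, Bleak, Quick and Skipper~\cite{BBQS} used certain equivalence
relations on binary words, called type systems, to construct
uncountably many maximal subgroups of Thompson's group $V$. Stabilizers
of closed sets and of partitions in general full groups were studied by
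Grigorchuk and Vorobets~\cite{GV}. Prime subgroupoids were introduced
by Matui in~\cite{Ma26a}. In~\cite{Ma26b} he identified type systems
with open subgroupoids and developed a structure theory for the prime
subgroupoids of the groupoid of an irreducible shift of finite type. He
showed that a minimal one is either AF or purely infinite, and he
constructed continuum many of the second kind. Whether the first
alternative ever occurs is stated as an open problem in the
introduction to~\cite{Ma26b}. AF groupoids are known to embed as open
subgroupoids of the Cuntz groupoid (see~\cite{NO} and~\cite{Ma26b});
what is at issue is primeness.

The answer is affirmative. Section~\ref{s:example} gives an explicit
example in the Cuntz groupoid. The general result, which is
Theorem~\ref{t:real}, is not restricted to shifts of finite type. Let
$\sH$ be any second countable, minimal, purely infinite, effective
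\'etale groupoid over the Cantor set, and let $\sG$ be a minimal AF
groupoid over the Cantor set. We prove that a unit preserving
homomorphism $H_0(\sG) \to H_0(\sH)$ comes from an isomorphism of $\sG$
onto a prime subgroupoid of $\sH$ if, and only if, it maps every
non-trivial order interval onto $H_0(\sH)$. This condition is already
necessary for an embedding as an open subgroupoid with the same units,
so primeness imposes no further restriction. The condition can be met
for every $\sH$, and when $H_0(\sH) = 0$ it is met by every $\sG$.

Section~\ref{s:groups} contains the consequences for groups. The
alternating full group of $\sH$, a simple group, always has continuum
many non-isomorphic maximal subgroups which are locally finite. When
the isotropy groups of $\sH$ are torsion free, every locally finite
maximal subgroup comes from a prime minimal AF subgroupoid. In
particular, the existence of even one locally finite maximal subgroup
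of $V$ requires a positive answer to Matui's question. We show that a
locally finite group is isomorphic to a maximal subgroup of $V$, or of
a Brin-Thompson group $nV$, if, and only if, it is the full group of an
infinite simple Bratteli diagram. For example, the limit of the groups
$\Sym(2^k)$ under the diagonal embeddings is isomorphic to a maximal
subgroup of $V$.

The subgroupoids which we construct are maximal even among the open
subsets of $\sH$ which are closed under multiplication. In
section~\ref{s:algebras} we combine this with the spectral theorem for
bimodules of Hopenwasser, Peters and Power~\cite{HPP} to obtain simple
AF subalgebras of Cuntz-Krieger algebras which are maximal among all
gauge invariant closed subalgebras, self-adjoint or not.

The construction builds an AF subgroupoid one finite stage at a time.
Section~\ref{s:towers} describes the stages; the bookkeeping there is
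the familiar intertwining of Bratteli diagrams, as in~\cite{Kr}. The
main step, in section~\ref{s:real}, enlarges a finite stage so that,
together with one given element from outside it, it generates
prescribed 3-cycles. Generation by 3-cycles is also the route to
maximality in~\cite{Ma26a,Ma26b}, although we do not use the maximality
criteria of those papers. A genericity argument of a different kind was
used by Suzuki~\cite{Su} to produce inclusions of C*-algebras with no
intermediate algebras.

\section{Preliminaries} \label{s:prelim}

Throughout the paper $X$ is the Cantor set and $\sH$ is a second
countable \'etale groupoid with unit space $X$. We assume that $\sH$ is
\emph{effective}, meaning that the interior of its isotropy is $X$. We
do not assume that $\sH$ is Hausdorff. A \emph{bisection} will always
be compact and open, so there are only countably many. Since $\sH$ is
effective, we may identify a bisection $U$ with the homeomorphism
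$U \colon s(U) \to r(U)$ which it induces, and an element of $\sH$ with
a germ of such a map. Two clopen sets are \emph{equivalent} if some
bisection maps one onto the other. A subgroupoid is \emph{wide} if it
contains $X$.

We also assume throughout that $\sH$ is minimal and purely infinite. We
take the following form of this hypothesis as its definition
(see~\cite[Proposition~4.11]{Ma15}):
\begin{equation} \label{e:pi}
\text{\parbox{0.8\textwidth}{if $A$ and $B$ are non-empty clopen sets,
then $A$ is equivalent to a proper subset of $B$.}}
\end{equation}
These assumptions hold for the groupoid of an irreducible shift of
finite type with infinitely many points~\cite[Lemma~6.1]{Ma15} and for
finite products of such groupoids. They also hold for the groupoid of
germs of any countable group of homeomorphisms which contains a
Higman-Thompson group in its usual action, for instance R\"over's
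group~\cite{Ro}.

The group $H_0(\sH)$ is the abelian group generated by symbols $[A]$,
one for each clopen set $A$, with the relations
$[A \sqcup B] = [A] + [B]$ and $[s(U)] = [r(U)]$ for each bisection
$U$. The next lemma is standard; the argument goes back to
Cuntz~\cite{Cu}.

\begin{lemma} \label{l:classes}
Let $A$ and $B$ be non-empty clopen sets.
\begin{enumerate}
\item If $[A] = [B]$, then $A$ and $B$ are equivalent.
\item If $[A] = h_1 + \dots + h_m$ in $H_0(\sH)$, with $m \geq 1$, then
$A$ has a partition into non-empty clopen sets $A_i$ with
$[A_i] = h_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be the set of equivalence classes of non-empty clopen sets.
By~\eqref{e:pi}, any two classes have disjoint representatives, and
disjoint union makes $S$ a commutative semigroup. By~\eqref{e:pi}
again, the equation $a + x = b$ can be solved for all $a,b \in S$. So
$S$ is a group. Sending a non-empty clopen set to its class, and the
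empty set to $0$, defines a homomorphism $H_0(\sH) \to S$ which is
inverse to the obvious homomorphism $S \to H_0(\sH)$. This proves~(1).
It also shows that each element of $H_0(\sH)$ is the class of a
non-empty clopen set. By~\eqref{e:pi} this set can be taken to be a
proper subset of $A$, and (2) follows by induction.
\end{proof}

Let $\sG$ be a wide open subgroupoid of $\sH$. Its \emph{full group}
$\fF(\sG)$ consists of the bisections in $\sG$ with source and range
$X$. An element $c \in \fF(\sG)$ is a \emph{3-cycle} if $c^3 = 1$ and
there is a non-empty clopen set $C$ such that $C$, $c(C)$ and $c^2(C)$
are disjoint and $c$ is the identity off their union, $\supp c$. A
clopen partition of $C$ factors $c$ as a product of 3-cycles. The
3-cycles generate a normal subgroup $\fA(\sG)$ of $\fF(\sG)$, the
\emph{alternating full group}. The group $\fA(\sH)$ is
simple~\cite{Ne}. When $\sH$ is Hausdorff it is the commutator subgroup
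of $\fF(\sH)$, because that subgroup is
simple~\cite[Theorem~4.16]{Ma15} and contains the 3-cycles.

\begin{lemma} \label{l:cycles}
Let $\sG$ be a minimal wide open subgroupoid of $\sH$.
\begin{enumerate}
\item $\sG$ is generated by the germs of the 3-cycles in $\fF(\sG)$.
\item If $Y \subseteq X$ is finite and $W$ is a non-empty open set,
then $a(Y) \subseteq W$ for some $a \in \fA(\sG)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each orbit meets each non-empty open set in infinitely many points. Let
$\gamma_1, \gamma_2 \in \sG$ have a common source $y$, with $y$,
$r(\gamma_1)$ and $r(\gamma_2)$ distinct. Restricting bisections which
contain $\gamma_1$ and $\gamma_2$ to a small neighborhood of $y$, we
obtain a 3-cycle which has germ $\gamma_1$ at $y$ and which is
supported as close to these three points as we wish. An element of the
isotropy is a product of two elements outside the isotropy, so (1)
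follows. For (2), choose for each $y \in Y$ two points of its orbit in
$W \setminus Y$, all these points being distinct. Then multiply the
resulting 3-cycles, chosen with disjoint supports.
\end{proof}

\begin{lemma} \label{l:wander}
Let $O$ be a non-empty open set. There are 3-cycles
$c_1, c_2 \in \fF(\sH)$ supported in $O$ and a non-empty clopen set $W$
such that the sets $(c_2c_1)^i(W)$, $i \geq 0$, are pairwise disjoint.
In particular, $c_2c_1$ has infinite order.
\end{lemma}

\begin{proof}
By~\eqref{e:pi} there are disjoint, equivalent, non-empty clopen sets
$E, E', E''$ in $O$, and a proper subset $E_0$ of $E$ which is
equivalent to $E$. Let $c_1$ permute $E, E', E''$ cyclically, in this
order, and let $c_2$ do the same to $E', E_0, E''$. Then $v = c_2c_1$
maps $E$ onto $E_0$. With $W = E \setminus E_0$ we have
$v^i(W) = v^i(E) \setminus v^{i+1}(E)$, and these sets are disjoint.
\end{proof}

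A groupoid with unit space $X$ is \emph{AF} if it is an increasing
union of compact, open, principal, wide subgroupoids. We recall the
description of these groupoids in~\cite{GPS}. Let $\Lambda$ be a
Bratteli diagram with finite vertex sets $\Lambda_n$, where $\Lambda_0$
consists of the root. Every vertex is assumed to emit an edge, and
every vertex other than the root to receive one. Tail equivalence on
the infinite paths is an AF groupoid $\sG_\Lambda$, and every AF
groupoid has this form. It is minimal exactly when $\Lambda$ is simple.
We call $\Lambda$ \emph{infinite} if its path space is infinite; for a
simple diagram the path space is then a Cantor set.

If $h(n,w)$ is the number of paths from the root to $w \in \Lambda_n$,
then
\begin{equation} \label{e:lda}
\begin{split}
\fF(\sG_\Lambda) &= \bigcup_n \prod_{w \in \Lambda_n} \Sym(h(n,w)), \\
\fA(\sG_\Lambda) &= \bigcup_n \prod_{w \in \Lambda_n} \Alt(h(n,w)).
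\end{split}
\end{equation}
We call $\fF(\sG_\Lambda)$ the \emph{full group of $\Lambda$}. It is
locally finite.

The group $H_0(\sG_\Lambda)$ is the dimension group
$D = \varinjlim \bbZ^{\Lambda_n}$. We write $e_{n,w}$ for the element
of $D$ given by $w \in \Lambda_n$; it is the class of any cylinder set
ending at $w$. The root gives the order unit $u$. We write $d > 0$ when
$d$ is positive and non-zero; each $e_{n,w}$ has this property. If
$\Lambda$ is infinite and simple, then the entries of the vectors which
represent a given $d > 0$ tend to infinity uniformly with $n$. Taking
$\epsilon = e_{n,w}$ with $n$ large, we see that
\begin{equation} \label{e:small}
\text{\parbox{0.8\textwidth}{given $d_1, \dots, d_r > 0$ and
$N \geq 1$, there is $\epsilon > 0$ with $N\epsilon < d_i$ for all
$i$.}}
\end{equation}

\section{An Example in the Cuntz Groupoid} \label{s:example}

The existence of a prime AF subgroupoid can be seen without the general
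construction, and we begin with this. Let $X = \{0,1\}^{\mathbb N}$ and
let $\sH_2$ be the Cuntz groupoid. It has a basis consisting of the
bisections $Z(\alpha,\beta) \colon \beta z \mapsto \alpha z$, where
$\alpha$ and $\beta$ are finite words. Its full group is Thompson's
group $V$. The example is given by a type system in the sense
of~\cite{BBQS}.

Let words act on the right on the non-negative integers by
\[
n \cdot 0 = n+1, \qquad
n \cdot 1 =
\begin{cases}
n+2, &\text{if $n$ is a square}, \\
n+1, &\text{otherwise}.
\end{cases}
\]
The \emph{type} $\tau(\alpha)$ of a word $\alpha$ is the result of
letting $\alpha$ act on the integer $0$. Let $\sG$ be the union of the
sets $Z(\alpha,\beta)$ with $\tau(\alpha) = \tau(\beta)$. Since
$\tau(\alpha\gamma)$ depends only on $\tau(\alpha)$ and $\gamma$, this
is a wide open subgroupoid.

\begin{proposition} \label{p:example}
The groupoid $\sG$ is minimal and AF, and it is prime in $\sH_2$.
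\end{proposition}

\begin{proof}
Type increases strictly along a word. Let $C_N$ be the finite set of
words which have type at least $N$ and whose proper prefixes have type
less than $N$. The corresponding cylinders partition $X$. So the union
$\sK_N$ of the $Z(\alpha,\beta)$ with $\alpha, \beta \in C_N$ and
$\tau(\alpha) = \tau(\beta)$ is a compact, open, principal, wide
subgroupoid. Suppose that $\tau(\alpha) = \tau(\beta)$ and that all
proper prefixes of $\alpha$ and $\beta$ have type less than $N$. Then
$\alpha\gamma \in C_N$ exactly when $\beta\gamma \in C_N$, and so
$Z(\alpha,\beta) \subseteq \sK_N$. Thus the $\sK_N$ increase to $\sG$,
which is therefore AF. In particular, $\sG \neq \sH_2$. Every point has
prefixes of arbitrarily large type, and every word can be extended by
zeros to a word of any larger type. Hence $\sG$ is minimal.

Let $\sG'$ be an open subgroupoid which properly contains $\sG$. Write
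$m \approx n$ if $Z(\alpha,\beta) \subseteq \sG'$ for one, and hence
for every, pair of words of types $m$ and $n$. This equivalence
relation is preserved by the action of words. It relates two distinct
integers, since $\sG' \neq \sG$. Let $p$ be the least positive
difference of related integers. Acting by zeros, we get
$m \approx m+p$ for all large $m$. Choose a large square $m$ for which
$m+p$ is not a square. Acting by the letter $1$ gives
$m+2 \approx m+p+1$, and the choice of $p$ forces $p = 1$. So all large
integers are related to one another. Each element of $\sH_2$ lies in a
set $Z(\alpha,\beta)$ for which both types are large, and therefore
$\sG' = \sH_2$.
\end{proof}

\section{Labelled Tower Systems} \label{s:towers}

We return to a general $\sH$. Fix an infinite simple Bratteli diagram
$\Lambda$ with dimension group $D$ and order unit $u$.

\begin{definition} \label{d:adm}
A homomorphism $\varphi \colon D \to H_0(\sH)$ is \emph{admissible} if
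$\varphi(u) = [X]$ and, for every $\epsilon > 0$ in $D$,
\[
\varphi(\{d \in D \mid 0 < d < \epsilon\}) = H_0(\sH).
\]
\end{definition}

\begin{remark} \label{r:finite}
If $H_0(\sH)$ is finite, of order $N$, then every surjection $\varphi$
with $\varphi(u) = [X]$ is admissible. Indeed, for large $n$ the
elements $\varphi(e_{n,w})$ generate $H_0(\sH)$, and $\epsilon$ is
represented by a vector whose entries exceed $N$. The sums
$\sum_w a_w e_{n,w}$ with $1 \leq a_w \leq N$ then lie strictly between
$0$ and $\epsilon$, and their images exhaust $H_0(\sH)$.
\end{remark}

For the rest of this section $\varphi$ is a fixed admissible
homomorphism.

A \emph{tower} consists of disjoint non-empty clopen sets
$P_1, \dots, P_h$, its \emph{levels}, and bisections
$U_{ij} \colon P_j \to P_i$ with $U_{ij}U_{jk} = U_{ik}$. A non-empty
clopen subset of one level determines a \emph{subtower}, by restriction
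of the $U_{ij}$. A \emph{tower system} $\sT$ is a finite family of
towers whose levels partition $X$. The union of all its bisections
$U_{ij}$ is a compact, open, principal, wide subgroupoid
$\sK = \sK(\sT)$. We write $\sK Y$ for the union of the $\sK$-orbits
which meet a set $Y$.

A tower system is \emph{labelled} if each tower carries an element
$d > 0$ of $D$ such that $\varphi(d)$ is the common class of its
levels. The label is to be the class of those levels in the AF groupoid
under construction. We start from the system $\sT_0$ which has the
single level $X$, with label $u$, and we allow two moves.

\emph{Splitting.} A tower with label $d$ is divided into finitely many
subtowers. These are given labels, subject to the rule above, whose sum
is $d$. This does not change $\sK$.

\emph{Joining.} We choose two different towers with the same label, a
level in each, and any bisection $S$ from one of these levels onto the
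other. The two towers are replaced by a single tower with that label.
Its levels are those of the two towers, and its bisections are
generated by $S$ and the old ones. This replaces $\sK$ by the groupoid
generated by $\sK$ and $S$.

An \emph{extension} of $\sT$ is a system $\sT'$ obtained from it by
finitely many moves. Each tower $t'$ of $\sT'$ is then made up of
subtowers of the towers $t$ of $\sT$. Let $N(t,t')$ be the number of
subtowers of $t$ which occur in $t'$. These \emph{incidence matrices}
multiply when extensions are composed, and the labels satisfy
\begin{equation} \label{e:labels}
d_t = \sum_{t'} N(t,t')\, d_{t'} .
\end{equation}

\begin{lemma} \label{l:label}
Let $\sT$ be a labelled tower system. Suppose that each of its towers
is divided into finitely many subtowers, one of which is designated as
the reserve. Then the subtowers can be labelled so as to form an
extension of $\sT$ in which any two non-reserve towers whose levels
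have the same class in $H_0(\sH)$ have the same label.
\end{lemma}

\begin{proof}
Let $N$ be the total number of subtowers. By~\eqref{e:small}, there is
$\epsilon > 0$ such that $N\epsilon$ is less than every label of $\sT$.
For each $h \in H_0(\sH)$ choose $\lambda(h)$ with
$0 < \lambda(h) < \epsilon$ and $\varphi(\lambda(h)) = h$. Give the
label $\lambda(h)$ to every non-reserve subtower whose levels have
class $h$. Give each reserve what remains of the label of its tower.
This remainder is positive and non-zero, and it has the correct image
under $\varphi$.
\end{proof}

In particular, any given clopen set is a union of levels in some
extension of $\sT$.

Say that a labelled system is \emph{standard of depth $n$} if its
towers are indexed by $\Lambda_n$ and the tower $w$ has label
$e_{n,w}$. Thus $\sT_0$ is standard of depth $0$. For
$v \in \Lambda_m$ and $w \in \Lambda_n$, let $M(v,w)$ be the number of
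paths from $v$ to $w$.

\begin{lemma} \label{l:standard}
Let $\sT$ be standard of depth $m$ and let $\sT'$ be an extension of
$\sT$. Then $\sT'$ has an extension $\sT''$ which is standard of some
depth $n > m$ and whose incidence matrix over $\sT$ is $(M(v,w))$.
\end{lemma}

\begin{proof}
For large $n$, the label $d_t$ of each tower $t$ of $\sT'$ is
represented by a non-negative vector $(c_t(w))_{w \in \Lambda_n}$.
By~\eqref{e:labels}, $e_{m,v} = \sum_t N(v,t)d_t$ in the inductive
limit $D$. After increasing $n$, we may therefore assume that
\[
M(v,w) = \sum_t N(v,t)\,c_t(w), \qquad
v \in \Lambda_m,\ w \in \Lambda_n .
\]
Using Lemma~\ref{l:classes}(2), split each tower $t$ into subtowers of
which $c_t(w)$ are assigned to $w$ and labelled $e_{n,w}$, for each
$w$. The displayed formula shows that every $w$ is assigned at least
one subtower. The subtowers assigned to $w$ have equivalent levels, by
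Lemma~\ref{l:classes}(1), so they can be joined into one tower. The
resulting system has the required incidence matrix.
\end{proof}

\begin{lemma} \label{l:limit}
Let $\sT_0, \sT_1, \dots$ be standard systems of strictly increasing
depths. Suppose that each extends the preceding one, with the incidence
matrix given by $\Lambda$, and that every clopen set is a union of
levels of some $\sT_j$. Then $\sG = \bigcup_j \sK(\sT_j)$ is a wide
open subgroupoid of $\sH$, and there is an isomorphism
$\sG_\Lambda \to \sG$ which induces $\varphi$. If $P$ is a level of a
labelled system of which some $\sT_j$ is an extension, then the class
of $P$ in $H_0(\sG) \cong D$ is the label of its tower.
\end{lemma}

\begin{proof}
The tower $w$ of $\sT_{j+1}$ contains $M(v,w)$ subtowers of the tower
$v$ of $\sT_j$. Index these by the paths from $v$ to $w$. By induction,
the levels of the tower $w$ are then indexed by the paths from the root
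to $w$, and inclusion of levels corresponds to extension of paths.
Since the levels generate the topology, this identifies $X$ with the
path space of $\Lambda$. It identifies the bisections of the towers
with the replacements of one initial path by another with the same
endpoint, and hence $\sG$ with $\sG_\Lambda$. A level of the tower $w$,
at depth $n$, has class $e_{n,w}$ in $H_0(\sG)$ and class
$\varphi(e_{n,w})$ in $H_0(\sH)$. So the induced map is $\varphi$. The
last assertion follows from~\eqref{e:labels}.
\end{proof}

\section{The Realization Theorem} \label{s:real}

In this section we determine the minimal AF groupoids which are prime
subgroupoids of $\sH$. The theorem gives rather more than primeness.
Property~(a) below will be used for groups and property~(b) for
operator algebras.

\begin{theorem} \label{t:real}
Let $\Lambda$ be an infinite simple Bratteli diagram with dimension
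group $D$, and let $\varphi \colon D \to H_0(\sH)$ be a homomorphism.
The following statements are equivalent\/{\rm :}
\begin{enumerate}
\item \label{c:embed} $\varphi$ is induced by an isomorphism of
$\sG_\Lambda$ onto a wide open subgroupoid of $\sH$.
\item \label{c:adm} $\varphi$ is admissible.
\item \label{c:prime} $\varphi$ is induced by an isomorphism of
$\sG_\Lambda$ onto a prime subgroupoid $\sG$ of $\sH$ with these two
properties\/{\rm :}
\begin{enumerate}
\item[(a)] if $g \in \fF(\sH) \setminus \fF(\sG)$, then the group
generated by $\fA(\sG)$ and $g$ contains $\fA(\sH)$\/{\rm ;}
\item[(b)] if $\sP$ is an open subset of $\sH$ which is closed under
multiplication and properly contains $\sG$, then $\sP = \sH$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The proof requires three lemmas. In each of them $\varphi$ is
admissible, $\sT$ is a labelled tower system and $\sK = \sK(\sT)$.

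\begin{lemma} \label{l:outside}
Let $U$ be a bisection which is not contained in $\sK$. There is a
point $x \in s(U)$ such that $x$ and $U(x)$ lie in different
$\sK$-orbits. If $A$ is a sufficiently small clopen neighborhood of
$x$, then $A$ and $U(A)$ are disjoint, each lies in a single level, and
every $\sK$-orbit meets $A \cup U(A)$ at most once.
\end{lemma}

\begin{proof}
Suppose that there is no such point. Let $P$ and $Q$ be levels for
which the clopen set $P \cap U^{-1}(Q)$ is non-empty. Then $P$ and $Q$
belong to the same tower. Since a $\sK$-orbit meets $Q$ at most once,
$U$ agrees on this clopen set with the bisection of the tower which
maps $P$ onto $Q$. As $\sH$ is effective, it follows that
$U \subseteq \sK$, a contradiction. For the second assertion, note that
the orbits of $x$ and $U(x)$ are disjoint finite sets, so that $\sK A$
and $\sK U(A)$ are disjoint when $A$ is small.
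\end{proof}

The next lemma is the main step. To obtain a 3-cycle $c$ from an
element $g$, we put a small copy of $c$ into the subgroupoid near a
point where $g$ leaves $\sK$. We also put in a map which carries the
image of this copy under $g$ back onto $c$. Neither addition creates
any isotropy.

\begin{lemma} \label{l:generate}
Let $g \in \fF(\sH) \setminus \fF(\sK)$. There is a finite set
$Z \subseteq X$ with the following property. If $c_1, \dots, c_m$ are
3-cycles in $\fF(\sH)$ whose supports do not meet $Z$, then $\sT$ has
an extension $\sT'$ such that every $c_j$ lies in the group generated
by $\fA(\sK(\sT'))$ and $g$.
\end{lemma}

\begin{proof}
Let $x$ be the point given by Lemma~\ref{l:outside} for $U = g$. In
each tower $t$ choose a point $z_t$ outside the $\sK$-orbits of $x$ and
$g(x)$. Let $Z$ be the union of the $\sK$-orbits of $x$, $g(x)$ and all
the $z_t$.

Let $c_1, \dots, c_m$ be as in the statement. Write
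\[
B_j = \supp c_j = C_j \sqcup c_j(C_j) \sqcup c_j^2(C_j),
\qquad B = \sK(B_1 \cup \dots \cup B_m).
\]
The clopen set $B$ does not meet $Z$. Choose a clopen neighborhood $A$
of $x$ as in Lemma~\ref{l:outside}, so small that $\sK A$ and
$\sK g(A)$ are disjoint from $B$ and contain none of the $z_t$.
By~\eqref{e:pi} there are bisections $S_j$ and $T_j$ with source $B_j$
whose ranges are $2m$ disjoint subsets of $A$. Consider the following
$4m$ bisections:
\begin{equation} \label{e:list}
\begin{aligned}
gT_j &\colon B_j \to gT_j(B_j), &
T_jc_jT_j^{-1} &\colon T_j(C_j) \to T_jc_j(C_j), \\
S_j &\colon B_j \to S_j(B_j), &
T_jc_j^2T_j^{-1} &\colon T_j(C_j) \to T_jc_j^2(C_j).
\end{aligned}
\end{equation}
We shall find an extension whose groupoid contains all of them.

Their sources lie in the $\sK$-invariant clopen set
\[
Y = B \cup \sK\bigl(T_1(C_1) \cup \dots \cup T_m(C_m)\bigr).
\]
Their ranges are disjoint subsets of $A \cup g(A)$, and they are
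disjoint from the sets $T_j(C_j)$. Since a $\sK$-orbit meets
$A \cup g(A)$ at most once, the $\sK$-saturations of the $4m$ ranges
are disjoint from one another and from $Y$.

Divide the towers of $\sT$ as follows. First divide the part which lies
in $Y$ into subtowers, in such a way that each source
in~\eqref{e:list} is a union of levels. Next, for each bisection $R$
in~\eqref{e:list} and each of the new levels $P$ in its source, take
the subtower determined by $R(P)$. This makes sense because $R(P)$ lies
in a single level of $\sT$. By the preceding paragraph, these subtowers
are disjoint from one another and from $Y$. What is left of the tower
$t$ contains $z_t$, and we take it as the reserve. Label the subtowers
by Lemma~\ref{l:label}. Since $[P] = [R(P)]$, the towers through $P$
and $R(P)$ receive the same label.

Now take the pairs $(R,P)$ one at a time, and use the restriction of
$R$ to $P$ to join the tower through $R(P)$ to the tower which
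currently contains $P$. Each of these moves is legitimate. Joining does
not change labels, and the tower through $R(P)$ lies outside $Y$ and
has taken part in no earlier join. Let $\sT'$ be the result and let
$\sK' = \sK(\sT')$. Then $\sK'$ contains the
bisections~\eqref{e:list}.

It follows that $\tilde c_j = T_jc_jT_j^{-1}$, extended by the identity
off $T_j(B_j)$, is a 3-cycle in $\fF(\sK')$. The sets $B_j$,
$gT_j(B_j)$ and $S_j(B_j)$ are disjoint, so $\fF(\sK')$ also contains a
3-cycle $\sigma_j$ which permutes them and which agrees with $gT_j$ on
$B_j$. Both $\sigma_jc_j\sigma_j^{-1}$ and $g\tilde c_jg^{-1}$ are
supported in $gT_j(B_j)$, and both are equal there to
$(gT_j)c_j(gT_j)^{-1}$. Hence
$c_j = \sigma_j^{-1}g\tilde c_jg^{-1}\sigma_j$.
\end{proof}

The last lemma is needed only for property~(b).

\begin{lemma} \label{l:reverse}
Let $U$ be a bisection which is not contained in $\sK$. There are an
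extension $\sT'$ of $\sT$ and a bisection $U_1 \subseteq U$ such that
$U_1^{-1} \subseteq \sK(\sT')\,U\,\sK(\sT')$, while $s(U_1)$ and
$r(U_1)$ are levels of $\sT'$ whose towers have different labels.
\end{lemma}

\begin{proof}
Choose $A \subseteq s(U)$ as in Lemma~\ref{l:outside}. By
Lemma~\ref{l:classes}, there are disjoint non-empty clopen subsets
$A_1$ and $A_2$ of $A$ with $[A_1] = [A_2] = 0$ and
$A_1 \cup A_2 \neq A$. By~\eqref{e:small} and admissibility, there are
$d, d' \in \ker\varphi$ such that $0 < d' < d$ and $4d$ is less than
every label of $\sT$. Split off the subtowers through $A_1$ and
$U(A_2)$ with label $d$, and those through $U(A_1)$ and $A_2$ with
label $d'$. What is left of each tower is non-empty, and it receives
the rest of the label.

Let $U_1$ be the restriction of $U$ to $A_1$. Choose a bisection
$S \colon U(A_1) \to A_2$ and put
$R = USU_1 \colon A_1 \to U(A_2)$. Join the two new towers labelled
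$d'$ by $S$ and the two labelled $d$ by $R$. Since
$U_1^{-1} = R^{-1}US$, the resulting system has the required
properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:real}]
Clearly (\ref{c:prime}) implies (\ref{c:embed}). Assume
(\ref{c:embed}), and identify $\sG_\Lambda$ with its image. Then
$\varphi(u) = [X]$. Given $\epsilon > 0$, there is a cylinder set $E$
whose class in $D$ is at most $\epsilon$. By Lemma~\ref{l:classes}, any
$h \in H_0(\sH)$ is the class of a non-empty proper clopen subset of
$E$. The class $d$ of this subset in $D$ satisfies $0 < d < \epsilon$
and $\varphi(d) = h$. So (\ref{c:adm}) holds.

Now assume (\ref{c:adm}). Enumerate the clopen subsets of $X$ as
$X_1, X_2, \dots$. Enumerate also the triples $(g,c,U)$ in which
$g \in \fF(\sH)$, $c$ is a 3-cycle in $\fF(\sH)$ and $U$ is a
bisection. Starting from $\sT_0$, we construct standard systems
$\sT_j$. Let $(g,c,U)$ be the $j$th triple. We pass from $\sT_{j-1}$ to
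$\sT_j$ by four successive extensions. In describing each of them, we
write $\sK$ for the groupoid of the system obtained so far.

\emph{Step 1.} Suppose that $g \notin \fF(\sK)$ and that $g$ has not
appeared in an earlier triple. Let $Z$ be given by
Lemma~\ref{l:generate}. Apply Lemma~\ref{l:wander} to $X \setminus Z$
to get $c_1$, $c_2$ and a set which we call $W_g$. Put $v_g = c_2c_1$,
and extend by Lemma~\ref{l:generate} for $c_1$ and $c_2$. From now on,
$v_g$ lies in the group generated by $\fA(\sK)$ and $g$.

\emph{Step 2.} Suppose that $g \notin \fF(\sK)$, so that $v_g$ and
$W_g$ have been defined, and that $\supp c \subseteq W_g$. Let $Z$ be
given by Lemma~\ref{l:generate} for the present system. The sets
$v_g^i(W_g)$ are disjoint and $Z$ is finite, so one of them misses $Z$.
For this $i$, extend by Lemma~\ref{l:generate} for the 3-cycle
$v_g^i c v_g^{-i}$. From now on, $c$ lies in the group generated by
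$\fA(\sK)$ and $g$.

\emph{Step 3.} If $U$ is not contained in $\sK$, extend by
Lemma~\ref{l:reverse}.

\emph{Step 4.} Extend so that $X_j$ is a union of levels. Then apply
Lemma~\ref{l:standard} to obtain $\sT_j$.

A step whose hypotheses fail is omitted. By Lemma~\ref{l:limit},
$\sG = \bigcup_j \sK(\sT_j)$ is a wide open subgroupoid, and $\varphi$
is induced by an isomorphism of $\sG_\Lambda$ onto $\sG$. In
particular, $\sG$ is minimal and $\fF(\sG)$ is locally finite. By
Lemma~\ref{l:wander}, $\sG \neq \sH$.

To prove (a), let $g \in \fF(\sH) \setminus \fF(\sG)$ and let $\Gamma$
be the group generated by $\fA(\sG)$ and $g$. At no time in the
construction did $g$ belong to $\fF(\sK)$. So, by Step~2, $\Gamma$
contains every 3-cycle supported in $W_g$. Let $c$ be an arbitrary
3-cycle, with $\supp c = C \sqcup c(C) \sqcup c^2(C)$, and let
$y \in C$. By Lemma~\ref{l:cycles}(2), some $a \in \fA(\sG)$ maps $y$,
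$c(y)$ and $c^2(y)$ into $W_g$. Let $C' \subseteq C$ be clopen, and let
$c'$ be the 3-cycle which agrees with $c$ on
$C' \cup c(C') \cup c^2(C')$. If $C'$ lies in a small enough
neighborhood of $y$, then $ac'a^{-1}$ is supported in $W_g$, and so
$c' \in \Gamma$. By compactness, $c$ is a finite product of such
elements. Thus $\fA(\sH) \subseteq \Gamma$.

Next we show that $\sG$ is prime. Let $\sG'$ be an open subgroupoid
which properly contains $\sG$. It is minimal, so by
Lemma~\ref{l:cycles}(1) some 3-cycle in $\fF(\sG')$ lies outside
$\fF(\sG)$. By (a), $\fA(\sH) \subseteq \fF(\sG')$. Applying
Lemma~\ref{l:cycles}(1) to $\sH$, we obtain $\sG' = \sH$.

Finally, let $\sP$ be as in (b). Since $\sP$ is open, it contains a
bisection $U$ which is not contained in $\sG$. Step~3 provides a
bisection $U_1 \subseteq U$ with
$U_1^{-1} \subseteq \sG U \sG \subseteq \sP$. By Lemma~\ref{l:limit},
the source and range of $U_1$ have different classes in $H_0(\sG)$, so
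$U_1$ is not contained in $\sG$. Thus $\sP \cap \sP^{-1}$ is an open
subgroupoid which properly contains $\sG$. It is therefore all of
$\sH$.
\end{proof}

Admissible homomorphisms are easy to find.

\begin{example} \label{x:theta}
The group $H_0(\sH)$ is countable. Choose a countable free abelian
group $F$, a surjection $\pi \colon F \to H_0(\sH)$, and $f_0 \in F$
with $\pi(f_0) = [X]$. For an irrational number $\theta$, let
\[
D_\theta = (\bbQ + \bbQ\theta) \oplus F, \qquad u = (1,f_0),
\]
where $(t,f) > 0$ means that $t > 0$. This ordered group is countable,
simple, non-cyclic and unperforated, and it has the Riesz interpolation
property. By the Effros-Handelman-Shen theorem~\cite{EHS}, it is the
dimension group of an infinite simple Bratteli diagram. The map
$\varphi(t,f) = \pi(f)$ is admissible, since $0 < (t/2,f') < (t,f)$
whenever $t > 0$ and $f' \in F$. The only state on $(D_\theta,u)$ is
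$(t,f) \mapsto t$, and its range is $\bbQ + \bbQ\theta$. So the
$D_\theta$ fall into continuum many isomorphism classes of ordered
groups with order unit.
\end{example}

\begin{corollary} \label{c:exists}
The groupoid $\sH$ has continuum many pairwise non-isomorphic prime
subgroupoids which are minimal and AF. In particular, this is true for
the groupoid of every irreducible shift of finite type with infinitely
many points.
\end{corollary}

\section{Locally Finite Maximal Subgroups} \label{s:groups}

Throughout this section $\Gamma$ is a group with
$\fA(\sH) \subseteq \Gamma \subseteq \fF(\sH)$. By
Lemma~\ref{l:wander}, every non-empty open set supports an element of
$\Gamma$ of infinite order. We shall use the following reconstruction
theorem from~\cite[Section~3]{Ma15}: two second countable, minimal,
effective, Hausdorff \'etale groupoids over the Cantor set are
isomorphic if the commutator subgroups of their full groups are
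isomorphic.

\begin{proposition} \label{p:maximal}
Let $\sG$ be as in Theorem~\ref{t:real}\/{\rm (\ref{c:prime})} and let
$M = \Gamma \cap \fF(\sG)$. Then $M$ is locally finite and acts
minimally on $X$. It is a maximal subgroup of $\Gamma$ if, and only if,
$\Gamma = M\fA(\sH)$.
\end{proposition}

\begin{proof}
We have $\fA(\sG) \subseteq M \subseteq \fF(\sG)$, so the first
assertion follows from Lemma~\ref{l:cycles}(2) and~\eqref{e:lda}. The
group $M\fA(\sH)$ is not locally finite, so it properly contains $M$.
By property~(a), it is contained in every subgroup of $\Gamma$ which
properly contains $M$. The second assertion follows.
\end{proof}

\begin{theorem} \label{t:many}
The simple group $\fA(\sH)$ has continuum many pairwise non-isomorphic
maximal subgroups which are locally finite and act minimally on $X$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{t:real} to the groups $D_\theta$ of
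Example~\ref{x:theta}, obtaining subgroupoids $\sG_\theta$. By
Proposition~\ref{p:maximal}, each
$M_\theta = \fA(\sH) \cap \fF(\sG_\theta)$ is maximal in $\fA(\sH)$.
In~\eqref{e:lda} the degrees $h(n,w)$ are eventually at least $5$.
Hence every group between $\fA(\sG_\theta)$ and $\fF(\sG_\theta)$ has
commutator subgroup $\fA(\sG_\theta)$. By the reconstruction theorem,
$M_\theta$ determines $\sG_\theta$, and therefore $(D_\theta,u)$, up to
isomorphism.
\end{proof}

When there is no torsion in the isotropy, AF subgroupoids are the only
source of such subgroups.

\begin{proposition} \label{p:converse}
Assume that the isotropy groups of $\sH$ are torsion free. If $M$ is a
maximal subgroup of $\Gamma$ which is locally finite, then
$M = \Gamma \cap \fF(\sG)$ for a prime, minimal AF subgroupoid $\sG$ of
$\sH$.
\end{proposition}

\begin{proof}
Let $\sG$ be the set of germs of elements of $M$, a wide open
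subgroupoid. Write $M$ as an increasing union of finite groups $M_j$.
The germs of $M_j$ form a compact, open, wide subgroupoid. It is
principal, because the germ of an element of finite order at a fixed
point has finite order in the isotropy group. So $\sG$ is AF. The group
$\Gamma \cap \fF(\sG)$ contains $M$, and it is not $\Gamma$ because it
is locally finite. Hence it is equal to $M$.

Suppose that $Y$ is a non-empty proper closed $\sG$-invariant set. The
stabilizer of $Y$ in $\Gamma$ contains $M$. It is not $M$, since it
contains an element of infinite order supported off $Y$. It is not
$\Gamma$, by Lemma~\ref{l:cycles}(2). This contradicts maximality, so
$\sG$ is minimal.

If an open subgroupoid $\sG'$ properly contains $\sG$, then
$\Gamma \cap \fF(\sG')$ properly contains $M$, by
Lemma~\ref{l:cycles}(1). So $\fA(\sH) \subseteq \fF(\sG')$, and the
same lemma gives $\sG' = \sH$.
\end{proof}

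The Brin-Thompson group $nV$ is the full group of the product $\sH_2^n$
of $n$ copies of the Cuntz groupoid, and $1V = V$. These groups are
simple~\cite{Br}, so $nV = \fA(\sH_2^n)$.

\begin{theorem} \label{t:V}
Let $n \geq 1$ and let $M$ be a locally finite group. The following
statements are equivalent\/{\rm :}
\begin{enumerate}
\item $M$ is isomorphic to a maximal subgroup of $nV$.
\item $M$ is isomorphic to the full group of an infinite simple
Bratteli diagram.
\end{enumerate}
\end{theorem}

\begin{proof}
The isotropy groups of $\sH_2^n$ are subgroups of $\bbZ^n$, so (1)
implies (2) by Proposition~\ref{p:converse}. Every product of cylinder
sets is equivalent to the whole unit space, and the unit space is a
disjoint union of two such products. Hence $H_0(\sH_2^n) = 0$.
By~\eqref{e:small}, the zero homomorphism is admissible for every
infinite simple diagram $\Lambda$. Theorem~\ref{t:real} provides a copy
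$\sG$ of $\sG_\Lambda$ in $\sH_2^n$, and $\fF(\sG)$ is maximal in $nV$
by Proposition~\ref{p:maximal}.
\end{proof}

\begin{remark}
By the reconstruction theorem and Krieger's classification of AF
groupoids~\cite{Kr}, two of the groups in Theorem~\ref{t:V} are
isomorphic exactly when their dimension groups are isomorphic as
ordered groups with order unit. So the isomorphism classes of locally
finite maximal subgroups of $nV$ correspond bijectively to those of
countable, simple, non-cyclic dimension groups with order unit. R\"over
proved that every torsion subgroup of $V$ is locally finite~\cite{Ro}.
For $n = 1$, therefore, the theorem classifies all the maximal
subgroups which are torsion groups.
\end{remark}

\section{Subalgebras of Cuntz-Krieger Algebras} \label{s:algebras}

Let $E$ be a finite, strongly connected directed graph which has at
least one edge and is not a single cycle. In this section $\sH$ is the
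path groupoid of $E$, so that $C^*(\sH) = C^*(E)$ is a simple
Cuntz-Krieger algebra and $K_0(C^*(E)) \cong H_0(\sH)$
(see~\cite{Ma12}). Write $\sD = C(X)$ for the diagonal. The partial
isometries $S_\alpha S_\beta^*$ are the characteristic functions of the
basic bisections $Z(\alpha,\beta)$.

We need the spectral theorem for bimodules of~\cite{HPP}. It asserts
that a norm closed $\sD$-bimodule in $C^*(E)$ is invariant under the
gauge automorphisms if, and only if, it is the closed span of those
$S_\alpha S_\beta^*$ which it contains.

\begin{theorem} \label{t:alg}
Let $\sB_0$ be a unital, simple, infinite dimensional AF algebra for
which there is an admissible homomorphism $K_0(\sB_0) \to H_0(\sH)$.
Then $C^*(E)$ has a gauge invariant C*-subalgebra $\sB \cong \sB_0$,
containing $\sD$, such that no gauge invariant closed subalgebra lies
strictly between $\sB$ and $C^*(E)$.
\end{theorem}

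\begin{proof}
Apply Theorem~\ref{t:real} to a Bratteli diagram for $\sB_0$, obtaining
$\sG \subseteq \sH$. Let $\sB$ be the closed span of the
$S_\alpha S_\beta^*$ with $Z(\alpha,\beta) \subseteq \sG$. This is a
gauge invariant C*-algebra which contains $\sD$. The characteristic
functions of the bisections of the systems $\sT_j$ are matrix units for
an increasing sequence of finite dimensional algebras whose union is
dense in $\sB$. The incidence matrices are those of the given diagram,
so $\sB \cong \sB_0$.

Let $\sA$ be a gauge invariant closed subalgebra which properly
contains $\sB$, and let $\sP$ be the union of the $Z(\alpha,\beta)$
with $S_\alpha S_\beta^* \in \sA$. Then $\sP$ is open, contains $\sG$
and is closed under multiplication. Since $\sA$ is a $\sD$-bimodule,
the spectral theorem shows that $\sP \neq \sG$. By property~(b),
$\sP = \sH$. By compactness, every basic bisection is then a finite
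disjoint union of clopen subsets of sets $Z(\alpha,\beta)$ with
$S_\alpha S_\beta^* \in \sA$. Its characteristic function therefore
lies in $\sA$, and $\sA = C^*(E)$.
\end{proof}

By Example~\ref{x:theta}, the hypothesis is satisfied by continuum many
algebras $\sB_0$ for every $E$. For the Cuntz algebra $O_k$ we have
$H_0(\sH) = \bbZ/(k-1)$, generated by the class of the unit. So, by
Remark~\ref{r:finite}, all that is required is a homomorphism
$K_0(\sB_0) \to \bbZ/(k-1)$ which sends the class of the unit to $1$.
In particular, every unital, simple, infinite dimensional AF algebra
occurs in $O_2$. Gauge invariance of $\sA$ is needed for the appeal to
the spectral theorem, and we make no claim about intermediate algebras
which lack it.

\end{document}
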